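\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\mathbf{n}}
\newcommand{\io}{\int_\Omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Fu}{Fu\v{c}\'{\i}k}

\begin{document}

\title{Sharp asymptotic properties of the first curve of the \Fu\ spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\sc Abstract.} - We determine how fast the first nontrivial curve $(\alpha_\beta,\beta)$ of the \Fu\ spectrum of the Dirichlet Laplacian approaches the trivial lines. In every bounded domain of $\R^N$, $N\ge2$, we prove that $\alpha_\beta-\lambda_1=O(\beta^{-N/2})$ as $\beta\to+\infty$. We find the best asymptotic constant and show that only balls attain it. In domains of class $C^1$ we obtain an exact asymptotic formula and the explicit limit profile of the eigenfunctions, whose positive nodal domain becomes a half ball centred on the boundary. In irregular domains, $\beta^{N/2}(\alpha_\beta-\lambda_1)$ may have no limit.}

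\section{Introduction}

The solvability of a semilinear Dirichlet problem whose nonlinearity has slopes $\alpha$ at $-\infty$ and $\beta$ at $+\infty$ is governed by the homogeneous problem
\begin{equation}\label{F}
\Delta u-\alpha u^-+\beta u^+=0\quad\mbox{in }\Omega,\qquad u\in H^1_0(\Omega).
\end{equation}
Here $u^\pm=\max\{\pm u,0\}$ and $\Omega$ is a bounded domain (a connected open set) of $\R^N$. The pairs $(\alpha,\beta)$ for which (\ref{F}) has a solution $u\not\equiv0$ form the \Fu\ spectrum $\Sigma$, which goes back to \cite{Fu,Da}.

Let $\lambda_1<\lambda_2$ be the first two eigenvalues of $-\Delta$ in $H^1_0(\Omega)$, and let $e_1>0$ be the first eigenfunction, with $\|e_1\|_{L^2}=1$. Besides the trivial lines $\alpha=\lambda_1$ and $\beta=\lambda_1$, the set $\Sigma$ contains a first curve, asymptotic to these lines. It was constructed by de Figueiredo and Gossez \cite{FG}, and it can also be described by a mountain pass \cite{CFG} or by optimal partitions \cite{CTV}. Molle and Passaseo \cite{MP} introduced, for $\beta>\lambda_1$, the number
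\begin{equation}\label{ab}
\alpha_\beta=\inf\Big\{\io|Du^-|^2 : u\in H^1_0(\Omega),\ \|u^\pm\|_{L^2}=1,\ \io|Du^+|^2=\beta\Big\}.
\end{equation}
Their main theorem \cite[Theorem 2.1]{MP}, which we shall use, holds in every bounded domain. It states that the infimum is attained, that $\alpha_\beta$ is the least $\alpha>\lambda_1$ with $(\alpha,\beta)\in\Sigma$, and that $\beta\mapsto\alpha_\beta$ is continuous and strictly decreasing from $+\infty$ to $\lambda_1$, with $\alpha_{\lambda_2}=\lambda_2$. Moreover, the normalized negative parts of the eigenfunctions tend to $e_1$ as $\beta\to+\infty$. A sublinear version of this theorem has recently been obtained in \cite{ACP}.

To our knowledge, the best available rate of convergence is that of \cite[Proposition 3.3]{MP}:
\begin{equation}\label{old}
\alpha_\beta-\lambda_1=o\big(\beta^{-\frac{N-2}2}\big)\ \mbox{ if }N\ge3,\qquad \alpha_\beta-\lambda_1=o(1/\log\beta)\ \mbox{ if }N=2.
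\end{equation}
It separates the first curve from the infinitely many curves found in \cite{MP2}. In addition, \cite[Remark 3.5]{MP} indicates, without proof, that the eigenfunctions concentrate at some boundary point and resemble there some solution of a problem in a half space.

In this paper we find the true rate, the best constant and the profile. Let $N\ge2$, let $\omega_N$ be the volume of the unit ball, and let $R_1$, $R_2$ be the first positive zeros of the Bessel functions $J_{N/2-1}$, $J_{N/2}$. Set
\[
c_N=\tfrac12N\omega_NR_2^N .
\]
With no assumption on $\partial\Omega$, we prove that
\[
\limsup_{\beta\to+\infty}\beta^{N/2}(\alpha_\beta-\lambda_1)\le(R_2/R_1)^N\lambda_1^{1+N/2},
\]
and that equality characterizes balls. Up to a dimensional factor, the bound holds for all $\beta\ge\lambda_2$. If $\Omega$ is of class $C^1$, we prove that
\[
\lim_{\beta\to+\infty}\beta^{N/2}(\alpha_\beta-\lambda_1)=c_N\liminf_{x\to\partial\Omega}|De_1(x)|^2,
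\]
and we describe the eigenfunctions.

The first result rests on an isoperimetric inequality for $e_1$ that seems to be new (Proposition \ref{Piso}). In smooth domains it implies that, for given $\lambda_1$, the ball maximizes $\min_{\partial\Omega}|De_1|$. Other bounds for $De_1$ on the boundary may be found in \cite{FL,WHRB}. The proof uses the Gauss map of the level sets as a change of variables, a device taken from \cite{BK,Ko}. We combine it with the inequality between arithmetic and geometric means, as in the Alexandrov--Bakelman--Pucci proof of the isoperimetric inequality \cite{Ca}. For $N=2$ our limit profile is the stream function of the Chaplygin--Lamb vortex dipole. The passage from the half space to $\R^{N+2}$ by which we identify it is classical in that subject (see \cite{Bu,AC}). Boundary concentration in a different spectral optimization problem is studied in \cite{MPV}.

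Section 2 deals with arbitrary domains and Section 3 with domains of class $C^1$. Section 4 contains some consequences, an example in which the limit does not exist, and a question that we leave open.

\section{The optimal estimate for the first curve of $\Sigma$}

We say that $\Omega$ is \emph{essentially a ball} if it is a ball from which a set of zero capacity has been removed.

\begin{teo}\label{T1}
Let $\Omega$ be any bounded domain of $\R^N$, $N\ge2$. Then, with $C_N$ depending only on $N$,
\begin{equation}\label{unif}
\alpha_\beta-\lambda_1\le C_N\,\lambda_1^{1+N/2}\beta^{-N/2}\qquad\forall\beta\ge\lambda_2 .
\end{equation}
Moreover,
\begin{equation}\label{sharp}
\limsup_{\beta\to+\infty}\beta^{N/2}(\alpha_\beta-\lambda_1)\le(R_2/R_1)^N\lambda_1^{1+N/2},
\end{equation}
and equality holds in (\ref{sharp}) if and only if $\Omega$ is essentially a ball.
\end{teo}

We extend functions of $H^1_0(\Omega)$ by zero, and write $H=\{x\in\R^N:x_N>0\}$ and $\n=(0,\dots,0,1)$.

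Let $v,\tilde v\in H^1_0(\Omega)\setminus\{0\}$ be nonnegative, with $v\tilde v=0$. The Rayleigh quotient of $\tilde v$ exceeds $\lambda_1$, so (\ref{ab}) and the monotonicity of $\alpha_\beta$ give
\begin{equation}\label{test}
\io|D\tilde v|^2\le\beta\io\tilde v^2\quad\Longrightarrow\quad\alpha_\beta\io v^2\le\io|Dv|^2 .
\end{equation}
We also recall the identity
\begin{equation}\label{gs}
\io|Dv|^2-\lambda_1\io v^2=\io e_1^2\,|D(v/e_1)|^2\qquad\forall v\in H^1_0(\Omega).
\end{equation}
Take $\tilde v=e_1\varphi$ and $v=e_1(1-\psi)$, both nontrivial, where $\varphi\ge0$ and $\psi\le1$ are Lipschitz and $\psi=1$ on $\{\varphi>0\}$. We obtain
\begin{equation}\label{test2}
\int e_1^2|D\varphi|^2\le(\beta-\lambda_1)\int e_1^2\varphi^2\quad\Longrightarrow\quad
\alpha_\beta-\lambda_1\le\frac{\int e_1^2|D\psi|^2}{\int e_1^2(1-\psi)^2}.
\end{equation}

\begin{prop}\label{Pflat}
Let $\beta_n\to+\infty$, $r_n=\beta_n^{-1/2}$ and $T_nx=y_n+r_nO_nx$, with $y_n\in\R^N$ and $O_n$ orthogonal. Assume that, for some $a_n>0$, the functions $h_n=(a_nr_n)^{-1}e_1\circ T_n$ converge to $x_N^+$ in $L^2_\loc(\R^N)$. Then
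\[
\limsup_{n\to\infty}\frac{\alpha_{\beta_n}-\lambda_1}{a_n^2r_n^N}\le c_N .
\]
\end{prop}

\begin{proof}
For radial integrands, $\int_Hx_N^2f(|x|)\,dx=\frac{\omega_N}2\int_0^\infty f(s)s^{N+1}ds$. Fix $R_2<\ell<L$. Let $\varphi$ be the radial function on $\R^N$ with the same profile as the first eigenfunction of the ball of radius $\ell$ in $\R^{N+2}$. Let $\psi$ equal $1$ for $|x|\le\ell$, $0$ for $|x|\ge L$, and $(|x|^{-N}-L^{-N})/(\ell^{-N}-L^{-N})$ in between. Then
\[
\frac{\int h_n^2|D\varphi|^2}{\int h_n^2\varphi^2}\to\frac{R_2^2}{\ell^2}<1,\qquad
\int h_n^2|D\psi|^2\to\frac{N\omega_N}{2(\ell^{-N}-L^{-N})}.
\]
So, for large $n$, (\ref{test2}) applies to $\varphi\circ T_n^{-1}$ and $\psi\circ T_n^{-1}$. The numerator is $a_n^2r_n^N\int h_n^2|D\psi|^2$ and the denominator tends to $1$. We conclude by letting $\ell\to R_2$ and $L\to\infty$.
\end{proof}

Theorem \ref{T1} is invariant under dilations, so \emph{in the rest of this section we assume $\lambda_1=1$}. Our task is to find a place where $e_1$ is almost linear and has a controlled slope.

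The function $e_1$ is bounded and satisfies $\Delta e_1+e_1\ge0$ in $\mathcal D'(\R^N)$. Hence $e_1+C|x|^2$ is subharmonic for a suitable $C$, and we define $e_1$ on $\partial\Omega$ by taking the upper semicontinuous subharmonic representative. If $\langle v\rangle_{x,r}$ denotes the mean of $v$ on $B(x,r)$, such representatives satisfy
\begin{equation}\label{mean}
\Delta v\ge-\Lambda\ \mbox{ in }B(x,r)\quad\Longrightarrow\quad v(x)\le\langle v\rangle_{x,r}+\frac{\Lambda r^2}{2N+4}.
\end{equation}
Let $v_n$ be the convolution of $e_1$ with a radial mollifier supported in $B(0,1/n)$. For $\theta\in\Sp$ and $s\in\R$, set
\[
M_\theta(s)=\max_{x\cdot\theta=s}e_1(x),\qquad M_{n,\theta}(s)=\max_{x\cdot\theta=s}v_n(x).
\]
The function $M=M_{n,\theta}$ is semiconvex, being a supremum of functions with uniformly bounded second derivatives. For semiconvex functions, $M'$ will denote the left derivative. At almost every $s$, $M'$ is differentiable and $M$ has a second order expansion. If $x$ is a maximum point of $v_n$ on $\{x\cdot\theta=s\}$, then $y\mapsto M(y\cdot\theta)$ touches $v_n$ from above at $x$. So, for such $s$,
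\begin{equation}\label{touch}
Dv_n(x)=M'(s)\,\theta,\qquad D^2v_n(x)\le M''(s)\,\theta\otimes\theta .
\end{equation}
Taking traces and using $\Delta v_n+v_n\ge0$, we find $M_{n,\theta}''\ge-\sup e_1$. Moreover, $e_1(x)-Cn^{-2}\le v_n(x)\le\sup_{B(x,1/n)}e_1$, so $M_{n,\theta}\to M_\theta$ pointwise by upper semicontinuity. It follows that $M_\theta$ is semiconvex, and that $M'_{n,\theta}(s)\to M'_\theta(s)$ wherever $M_\theta$ is differentiable.

Let $s_\theta=\inf_\Omega x\cdot\theta$. Then $M_\theta$ vanishes on $]-\infty,s_\theta]$ and is positive just to the right of $s_\theta$. Its right derivative at $s_\theta$ is
\[
a(\theta)=\lim_{s\downarrow s_\theta}M_\theta'(s)\in[0,+\infty[.
\]
This number replaces the value of $|De_1|$ at a boundary point having a supporting hyperplane with inner normal $\theta$.

To estimate $a(\theta)$ we use a function built from the eigenfunction of the ball. Let $z(\rho)=\rho^{1-N/2}J_{N/2-1}(\rho)$ and $b=-z'/z$ on $]0,R_1[$. The product formula gives $b(\rho)=\sum_i2\rho/(j_i^2-\rho^2)$, where $j_i$ are the positive zeros of $z$. Thus $b$ maps $]0,R_1[$ onto $]0,+\infty[$ and, by the equation for $z$,
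\begin{equation}\label{ric}
b'=1+b^2-(N-1)\,b/\rho>0 .
\end{equation}
For $t,q>0$ define
\[
\rho=\rho(t,q)=b^{-1}(q/t),\qquad W(t,q)=\tfrac12\rho^N(t^2+q^2)-\tfrac N2\rho^{N-1}tq .
\]
By (\ref{ric}), the derivative of the last expression with respect to $\rho$, at fixed $t$ and $q$, is $\frac N2\rho^{N-1}t^2b'(\rho)$. Therefore
\begin{equation}\label{dW}
W_q=\rho^Nq,\qquad W_t=\rho^Nt-N\rho^{N-1}q .
\end{equation}
So $W$ extends to a locally Lipschitz function on $[0,+\infty[^2$, homogeneous of degree two and increasing in $q$, with $W(t,0)=0$ and $W(0,q)=\frac12R_1^Nq^2$.

\begin{prop}\label{Piso}
There are a number $\gamma\le1$ and a measurable function $F\ge0$ on $\Sp$, with $\int_{\Sp}F\le\gamma$, such that for almost every $\theta$
\begin{equation}\label{WF}
W(M_\theta(s),M'_\theta(s))\le F(\theta)\quad\mbox{whenever $M_\theta$ is differentiable at $s$ and }M'_\theta(s)>0 .
\end{equation}
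In particular $\frac12R_1^Na(\theta)^2\le F(\theta)$ for these $\theta$. If $\gamma=1$, then $\Omega$ is essentially a ball.
\end{prop}

\begin{proof}
\emph{Step 1: a pointwise quantity.} Let $v$ be smooth near a point where $t=v>0$ and $q=|Dv|>0$. Set $\theta=Dv/q$ and $\rho=\rho(t,q)$. Let $k_1,\dots,k_{N-1}$ be the eigenvalues of the quadratic form $-D^2v/q$ on $\theta^\perp$, that is, the principal curvatures of the level set. Let $\tau_i$ be corresponding orthonormal eigenvectors, $\xi_i=D^2v[\tau_i,\theta]/q$ and $K=\prod k_i$. If all the $k_i$ are positive, put
\[
P=\sum_{i=1}^{N-1}\Big(k_i+\frac{\xi_i^2}{k_i}\Big),\qquad A_v=\rho^{N-1}K\,(N-\rho P)^+ .
\]
Otherwise put $A_v=0$. We also put $A_v=0$ where $Dv=0$.

When $A_v>0$, it is the product of the $N$ positive numbers $\rho k_1,\dots,\rho k_{N-1},N-\rho P$, whose sum is at most $N$. Hence
\begin{equation}\label{amgm}
0\le A_v\le1,\qquad A_v=1\iff\rho k_i=1\mbox{ and }\xi_i=0\ \mbox{ for all }i .
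\end{equation}
Since $A_v\le N\rho^{N-1}|K|$, the quantity $A_v$ depends continuously on $(v,Dv,D^2v)$ as long as $t,q>0$.

\emph{Step 2: the estimate for $v=v_n$.} Consider the smooth map $\Psi=(v,Dv/|Dv|)$ from $\{Dv\ne0\}$ to $]0,+\infty[\,\times\Sp$. Its Jacobian has absolute value $|Dv|\,|K|$. Define
\[
f(t,\theta)=\sum_{x\in\Psi^{-1}(t,\theta),\ A_v(x)>0}\frac{|Dv|A_v}{K}(x),\qquad F_n(\theta)=\int_0^\infty f(t,\theta)\,dt .
\]
By the area formula,
\begin{equation}\label{area}
\int_{\Sp}F_n=\int_{\R^N}|Dv_n|^2A_{v_n}.
\end{equation}
By Sard's theorem, for almost every $\theta$ the pair $(t,\theta)$ is a regular value of $\Psi$ for almost every $t$. Fix such a $\theta$ and write $M=M_{n,\theta}$. We claim that
\begin{equation}\label{claim}
M'(s_0)>0\quad\Longrightarrow\quad W(M(s_0),M'(s_0))\le F_n(\theta).
\end{equation}
The function $M'$ is left continuous, lower semicontinuous and compactly supported. So there is $s_1>s_0$ with $M'>0$ on $[s_0,s_1[$ and $M'(s_1)=0$. For almost every $s\in\,]s_0,s_1[$, (\ref{touch}) holds and $(M(s),\theta)$ is a regular value. Here we use that $M'>0$, so that preimages of null sets under $M$ are null.

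At a corresponding maximum point $x$ we have $t=M(s)$, $q=M'(s)$, $k_i\ge0$ and $K\ne0$. Thus all the $k_i$ are positive. Evaluating the inequality in (\ref{touch}) on the vector $\theta+\sum_i(\xi_i/k_i)\tau_i$, we get
\[
M''(s)\ge D^2v[\theta,\theta]+q\sum_i\frac{\xi_i^2}{k_i}=\Delta v+qP\ge-t+qP .
\]
By (\ref{dW}), the function $E(s)=W(M(s),M'(s))$ satisfies
\[
E'(s)=\rho^Nq\,(M''+t)-N\rho^{N-1}q^2\ge-q^2\rho^{N-1}(N-\rho P)\ge-\frac{q^2A_v}{K}\ge-f(M(s),\theta)M'(s).
\]
Since $M$ is semiconvex and $W$ is locally Lipschitz and increasing in $q$, the function $E(s)+Cs$ is nondecreasing on $[s_0,s_1]$ for large $C$. Hence $E(s_1)-E(s_0)\ge\int_{s_0}^{s_1}E'\ge-F_n(\theta)$. As $E(s_1)=0$, (\ref{claim}) follows.

\emph{Step 3: passage to the limit.} Put $F=\liminf_nF_n$. Then (\ref{claim}) implies (\ref{WF}), and letting $s\downarrow s_\theta$ gives the bound for $a(\theta)$. Let $\Omega_0=\{x\in\Omega:De_1(x)\ne0\}$. We have $Dv_n\to De_1$ in $L^2(\R^N)$, $De_1=0$ a.e.\ outside $\Omega_0$, and $A_{v_n}\to A_{e_1}$ pointwise in $\Omega_0$. By (\ref{amgm}), (\ref{area}) and Fatou's lemma,
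\[
\int_{\Sp}F\le\gamma:=\int_{\Omega_0}|De_1|^2A_{e_1}\le\io|De_1|^2=1 .
\]

\emph{Step 4: the case $\gamma=1$.} Now $A_{e_1}=1$ in $\Omega_0$, so $k_i=1/\rho$ and $\xi_i=0$ there. Thus
\[
\partial_{\tau_i}\theta=-\tau_i/\rho,\qquad\partial_\theta\theta=0,\qquad\partial_{\tau_i}t=\partial_{\tau_i}q=\partial_{\tau_i}\rho=0 .
\]
The equation for $e_1$ gives $\partial_\theta q=-t+(N-1)q/\rho$. By (\ref{ric}), $\partial_\theta(q/t)=-b'(\rho)$, that is, $\partial_\theta\rho=-1$. Hence the map $x\mapsto x+\rho\theta$ has zero differential, and it equals a constant $\bar x$ on some ball contained in $\Omega_0$. On this ball $\rho=|x-\bar x|<R_1$ and $D\log e_1=b(\rho)\theta=D\log z(|x-\bar x|)$.

By analyticity, $e_1$ is a multiple of $z(|x-\bar x|)$ in all of $\Omega$. Since $e_1>0$ and $\Omega$ is connected, $\Omega\subseteq B(\bar x,R_1)$. These two sets have the same first eigenvalue. So the positive eigenfunction of the ball belongs to $H^1_0(\Omega)$, and $B(\bar x,R_1)\setminus\Omega$ has zero capacity.
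\end{proof}

\begin{prop}\label{Pdir}
For every $\theta\in\Sp$,
\begin{equation}\label{dir}
\limsup_{\beta\to+\infty}\beta^{N/2}(\alpha_\beta-1)\le c_N\,a(\theta)^2 .
\end{equation}
If (\ref{WF}) holds for some $\theta$ with $F(\theta)\le(N\omega_N)^{-1}$, then (\ref{unif}) holds.
\end{prop}

\begin{proof}
In this proof the constants depend only on $N$. We may assume that $\theta=\n$ and $s_\theta=0$, and we write $M=M_\theta$, $a=a(\theta)$.

For $r\in\,]0,1]$, let $s_r>0$ be a maximum point of $M(s)\exp(-s/r)$, and put $t_r=M(s_r)>0$. A semiconvex function is differentiable where a smooth function touches it from above, so $q_r:=M'(s_r)=t_r/r$. Choose $x_r$ with $x_r\cdot\n=s_r$ and $e_1(x_r)=t_r$. Then
\[
e_1(x)\le t_r\exp(|x-x_r|/r)\qquad\forall x\in\R^N ,
\]
and (\ref{mean}) with $\Lambda=3t_r$ gives $\langle e_1\rangle_{x_r,r}\ge t_r/2$. Let $\varphi=\min\{1,(2-|x-x_r|/r)^+\}$ and $\psi=\min\{1,(3-|x-x_r|/r)^+\}$. The last two bounds yield
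\[
\int e_1^2|D\varphi|^2\le\frac{C_1}{r^2}\int e_1^2\varphi^2,\qquad
\int e_1^2|D\psi|^2\le C_2q_r^2r^N,\qquad
\int e_1^2(1-\psi)^2\ge1-C_2q_r^2r^{N+2}.
\]
Therefore, by (\ref{test2}),
\begin{equation}\label{rough}
\alpha_\beta-1\le2C_2\,q_r^2r^N\qquad\mbox{if }\ \beta=1+C_1r^{-2}\ \mbox{ and }\ C_2q_r^2r^{N+2}\le\tfrac12 .
\end{equation}

Under the assumption of the second statement, $q_r^2W(r,1)=W(t_r,q_r)\le(N\omega_N)^{-1}$. Since $\min_{[0,1]}W(\cdot,1)>0$, we get $q_r\le C_3$. So (\ref{rough}) proves (\ref{unif}) for $\beta\ge C_4$. If $\lambda_2\le\beta\le C_4$, it is enough to note that $\alpha_\beta\le\lambda_2\le C_4$.

We turn to (\ref{dir}). If $M(s)>0$, then $\exp((s_r-s)/r)\le\max M/M(s)$. Hence $s_r\to0$, and so $q_r\to a$, as $r\to0$. If $a=0$, (\ref{dir}) follows from (\ref{rough}).

Let $a>0$, $\beta_n\to+\infty$ and $r_n=\beta_n^{-1/2}$. Choose $y_n\in\partial H$ with $e_1(y_n+r_n\n)=M(r_n)$, and set $h_n(x)=e_1(y_n+r_nx)/(ar_n)$. Then $h_n(\n)\to1$ and, uniformly on bounded sets,
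\[
0\le h_n(x)\le\frac{M(r_nx_N)}{ar_n}\to x_N^+,\qquad\Delta h_n\ge-r_n^2h_n\to0 .
\]
By Caccioppoli's inequality, any subsequence has a further subsequence converging in $L^2_\loc$ to a subharmonic function $h$ with $0\le h\le x_N^+$. By (\ref{mean}), $\langle h\rangle_{\n,1}\ge1$, so $h=x_N$ in $B(\n,1)$. The strong maximum principle gives $h=x_N$ in $H$. Thus $h_n\to x_N^+$ in $L^2_\loc$, and Proposition \ref{Pflat} applies with $a_n=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{Piso}, there is a direction $\theta$ satisfying (\ref{WF}) and $F(\theta)\le\gamma/(N\omega_N)$. Proposition \ref{Pdir} then gives (\ref{unif}) and
\[
\limsup_{\beta\to+\infty}\beta^{N/2}(\alpha_\beta-1)\le c_N\frac{2\gamma}{N\omega_NR_1^N}=\gamma\,(R_2/R_1)^N .
\]
This proves (\ref{sharp}), with strict inequality unless $\Omega$ is essentially a ball. In that case $H^1_0(\Omega)$ coincides with the space of a ball of radius $R_1$. On the boundary of this ball $|De_1|^2=2/(N\omega_NR_1^N)$ by Rellich's identity. So equality follows from Theorem \ref{T2} below, whose proof does not use Theorem \ref{T1}.
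\end{proof}

\section{Asymptotic behaviour of the curve and of the eigenfunctions}

In this section $\Omega$ is of class $C^1$, $\nu$ is the inner unit normal and $d(x)=\mathrm{dist}(x,\R^N\setminus\Omega)$. For small $r>0$ we set
\[
m(r)=\min\{e_1(x)/r:\ d(x)=r\}.
\]
The limit profile will be $U(x)=x_N^+\,V(|x|)$, where
\[
V(s)=\frac{N}{R_2J_{N/2+1}(R_2)}\Big(\frac{R_2}s\Big)^{N/2}J_{N/2}(s)\ \mbox{ if }s\le R_2,\qquad
V(s)=\Big(\frac{R_2}s\Big)^N-1\ \mbox{ if }s\ge R_2 .
\]
The function $V$ is strictly decreasing and of class $C^1$, and $\Delta U+U^+=0$ in $H$.

\begin{teo}\label{T2}
Let $\Omega$ be a bounded domain of class $C^1$ in $\R^N$, $N\ge2$. Then $m(r)$ tends to the finite limit $m_0=\liminf_{x\to\partial\Omega}|De_1(x)|$ as $r\to0$. As $\beta\to+\infty$, with $r=\beta^{-1/2}$,
\begin{equation}\label{exact}
\alpha_\beta-\lambda_1=(c_N+o(1))\,m(r)^2\,\beta^{-N/2}.
\end{equation}
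In particular, $\beta^{N/2}(\alpha_\beta-\lambda_1)\to c_Nm_0^2$.

Let $u_\beta$ be any solution of (\ref{F}) for the pair $(\alpha_\beta,\beta)$, with $\|u_\beta^-\|_{L^2}=1$. Let $y_\beta\in\partial\Omega$ be a point nearest to a maximum point of $u_\beta$. Put $T_\beta x=y_\beta+rO_\beta x$, where $O_\beta$ is orthogonal and $O_\beta\n=\nu(y_\beta)$. Then
\begin{equation}\label{prof}
\frac{e_1(T_\beta\n)}{r\,m(r)}\to1,\qquad\frac{u_\beta\circ T_\beta}{r\,m(r)}\to U\quad\mbox{locally uniformly in }\R^N .
\end{equation}
Finally, for every $\e>0$ we have $\{u_\beta>0\}\subseteq B(y_\beta,(R_2+\e)r)$ when $\beta$ is large.
\end{teo}

The case $m_0=0$ is allowed. If $\partial\Omega$ is of class $C^{1,\sigma}$ with $\sigma>0$, then $e_1\in C^1(\overline\Omega)$ and $m_0=\min_{\partial\Omega}|De_1|>0$. In this case (\ref{prof}) shows that $y_\beta$ approaches the set where this minimum is attained.

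We shall use three standard facts on nonnegative harmonic functions that vanish on a Lipschitz portion of the boundary (see \cite[Chapter 11]{CS}). In a smaller boundary ball, such a function is bounded by a multiple of its value at an interior reference point (Carleson estimate), and it is H\"older continuous. Moreover, the quotient of two such functions is bounded there by a multiple of its value at the reference point (boundary Harnack inequality). The constants are uniform when the Lipschitz constants are bounded.

\begin{prop}\label{Pe1}
Let $y_n\in\partial\Omega$, $r_n\to0$ and $T_nx=y_n+r_nO_nx$, with $O_n$ orthogonal and $O_n\n=\nu(y_n)$. Put $a_n=e_1(T_n\n)/r_n$. Then $h_n=(a_nr_n)^{-1}e_1\circ T_n\to x_N^+$ locally uniformly in $\R^N$, and $a_n\ge(1-o(1))m(r_n)$. Moreover, $m(r)\to m_0<+\infty$ as $r\to0$, and there is $c>0$ such that, for all small $r$,
\begin{equation}\label{low}
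e_1\ge c\,m(r)\,d\quad\mbox{ in }\{d\ge r\}.
\end{equation}
\end{prop}

\begin{proof}
In any fixed ball, the domains $\Omega_n=T_n^{-1}\Omega$ are epigraphs of functions tending to $0$ in $C^1$. The function $h_n(x)\cosh(\sqrt{\lambda_1}\,r_ns)$ is harmonic in $\Omega_n\times\R$, and $h_n(\n)=1$. By the Harnack, Carleson and H\"older estimates, $(h_n)$ is locally bounded and equicontinuous. Every limit is nonnegative, harmonic in $H$, zero outside $H$ and equal to $1$ at $\n$. So it is $x_N^+$. Since $d(T_n(s_n\n))=r_n$ for suitable $s_n\to1$, we get $m(r_n)\le a_nh_n(s_n\n)=(1+o(1))a_n$.

We also have $Dh_n(\n)\to\n$. As the sequences are arbitrary, this means that
\begin{equation}\label{grad}
De_1(x)=\frac{e_1(x)}{d(x)}\big(\nu(y_x)+o(1)\big)\qquad\mbox{as }d(x)\to0,
\end{equation}
where $y_x\in\partial\Omega$ is any point nearest to $x$. We now show that
\begin{equation}\label{mono}
\liminf_{n\to\infty}m(r_n')/m(r_n)\ge1\qquad\mbox{whenever }0<r_n<r_n'\to0 .
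\end{equation}
Let $x_n$ realize $m(r_n')$. We may assume that $x_n\to y\in\partial\Omega$. Put $f=De_1\cdot\nu(y)$ and fix $\e\in\,]0,1[$. By (\ref{grad}), there is $\eta>0$ such that $|f-e_1/d|\le\e\,e_1/d$ in $\Omega\cap\overline B(y,\eta)$. In this set $-\Delta f=\lambda_1f>0$.

Let $g$ be harmonic in $\Omega\cap B(y,\eta)$ with boundary values $|x-y|/\eta$. By the exterior cone condition, $g$ is continuous up to the boundary. The inequality $f\ge(1-\e)m(r_n)(1-g)$ holds on the boundary of $\{d>r_n\}\cap B(y,\eta)$, and therefore inside. At $x_n$ it gives
\[
(1+\e)\,m(r_n')\ge(1-\e)\,m(r_n)\,(1-g(x_n)).
\]
Since $g(x_n)\to0$, (\ref{mono}) follows.

By (\ref{mono}), there is $r_0>0$ with $m(r)\le2m(r')$ for $0<r\le r'\le r_0$. Since $e_1/d$ has a positive minimum on $\{d\ge r_0\}$, this gives (\ref{low}). It also follows from (\ref{mono}) that $m(r)$ has a finite limit, which equals $m_0$ by (\ref{grad}).
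\end{proof}

The next proposition solves the limit problem.

\begin{prop}\label{PH}
Let $\Phi\in H^1_0(H)\setminus\{0\}$ be nonnegative, with $\int_H|D\Phi|^2\le\int_H\Phi^2$. Let $w\in H^1_\loc(H)\cap L^2(H)$ be equal to $1$ a.e.\ in $\{\Phi>0\}$. Then
\[
\int_Hx_N^2|Dw|^2\ge c_N .
\]
If equality holds, there is $p\in\partial H$ such that $\Phi$ is a multiple of $U^+(\cdot-p)$ and $x_N(1-w)=U^-(\cdot-p)$.
\end{prop}

\begin{proof}
We may assume that the integral is finite. For a function $g$ on $H$, let $g^\sharp(x',\zeta)=g(x',|\zeta|)$ for $(x',\zeta)\in\R^{N-1}\times\R^3$. Then $\int_{\R^{N+2}}g^\sharp=4\pi\int_Hx_N^2g$. By density and an integration by parts, $f=(\Phi/x_N)^\sharp$ belongs to $H^1(\R^{N+2})$, and
\[
\int|Df|^2=4\pi\int_H|D\Phi|^2\le4\pi\int_H\Phi^2=\int f^2 .
\]
There are cut-off functions $\chi_n\in C_c^\infty(H)$, eventually equal to $1$ on each compact set, with $x_N|D\chi_n|\le C$. Since $w\in L^2(H)$, dominated convergence gives $\int_Hx_N^2|D(w-\chi_nw)|^2\to0$. Hence $w^\sharp\in\mathcal D^{1,2}(\R^{N+2})$.

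As $w^\sharp=1$ on $\{f>0\}$, this set has finite measure. Let $\ell$ be the radius of a ball of $\R^{N+2}$ with the same measure. We apply the P\'olya--Szeg\H{o} inequality twice. For $f$ it gives $R_2^2/\ell^2\le1$. For $|w^\sharp|$ it shows that $\int|Dw^\sharp|^2$ is at least the capacity of that ball. Thus
\[
4\pi\int_Hx_N^2|Dw|^2\ge N|\mathbb S^{N+1}|\,\ell^N=2\pi N\omega_N\ell^N\ge4\pi c_N .
\]
If equality holds, then $\ell=R_2$ and $f$ realizes equality in the P\'olya--Szeg\H{o} inequality. Almost all its superlevel sets are therefore balls. So $\{f>0\}$ is a ball of radius $R_2$, $f$ is its first eigenfunction and $w^\sharp$ is its capacitary potential. The centre is invariant under the rotations of $\zeta$, so it lies in $\{\zeta=0\}$. This is the assertion.
\end{proof}

We also need part of the nodal domain theorem of \cite{FG}. We include a proof for our class of domains.

\begin{prop}\label{Pconn}
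If $u\not\equiv0$ solves (\ref{F}) for the pair $(\alpha_\beta,\beta)$, then $\{u>0\}$ is connected.
\end{prop}

\begin{proof}
The function $u$ changes sign, belongs to $C^1(\Omega)\cap C(\overline\Omega)$ and vanishes on $\partial\Omega$. Suppose that $G_1$ and $G_2$ are distinct components of $\{u>0\}$. By (\ref{test}) with $\tilde v=u1_{G_1}$, the function $u^-$ minimizes the Rayleigh quotient in $H^1_0(\Omega\setminus\overline G_1)$. Hence it is superharmonic in $\Omega\setminus\overline G_1$.

Choose $x\in\Omega\cap\partial G_2$ lying on the boundary of a ball contained in $G_2$. By Hopf's lemma, $Du(x)\ne0$. So, near $x$, the zero set of $u$ is a hypersurface separating $G_2$ from $\{u<0\}$. Thus $x\notin\overline G_1$, $u^-(x)=0$ and $u^-\not\equiv0$ near $x$. This contradicts the strong maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The assertion on $m_0$ is contained in Proposition \ref{Pe1}. Let $\beta_n\to+\infty$. It is enough to prove the other assertions along a subsequence. Write $r_n=\beta_n^{-1/2}$, $m_n=m(r_n)$, $\delta_n=\alpha_{\beta_n}-\lambda_1$ and $u_n=u_{\beta_n}$.

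\emph{Step 1: a priori estimates.} We apply Propositions \ref{Pe1} and \ref{Pflat} at a boundary point nearest to a point realizing $m(r_n)$. This gives
\begin{equation}\label{up}
\delta_n\le(c_N+o(1))\,m_n^2r_n^N .
\end{equation}
Put $t_n=\io e_1u_n^-$ and $\psi_n=t_ne_1-u_n^-$. The function $\psi_n$ is orthogonal to $e_1$. Since $\io|Du_n^-|^2=\alpha_{\beta_n}$, it satisfies $\io(|D\psi_n|^2-\lambda_1\psi_n^2)=\delta_n$. Therefore
\begin{equation}\label{psi}
\io|D\psi_n|^2\le\frac{\lambda_2\,\delta_n}{\lambda_2-\lambda_1},\qquad1-t_n^2=\io\psi_n^2\le\frac{\delta_n}{\lambda_2-\lambda_1}.
\end{equation}
The function $w_n=\psi_n/(t_ne_1)$ equals $1$ where $u_n>0$. By (\ref{gs}) and Hardy's inequality $\io\psi_n^2/d^2\le C\io|D\psi_n|^2$,
\begin{equation}\label{w}
\io e_1^2|Dw_n|^2=(1+o(1))\,\delta_n,\qquad\io\frac{e_1^2}{d^2}\,w_n^2\le C\delta_n .
\end{equation}
Let $x_n$ be the maximum point of $u_n$ chosen in the statement, and let $\phi_n=u_n^+/u_n(x_n)$. Then $0\le\phi_n\le1$ and $-\Delta\phi_n\le\beta_n\phi_n$ in $\R^N$. By (\ref{mean}),
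\begin{equation}\label{nonv}
\langle\phi_n\rangle_{x_n,sr_n}\ge1-\frac{s^2}{2N+4}\qquad\forall s>0 .
\end{equation}
In particular, $w_n=1$ on at least half of $B(x_n,r_n)$.

\emph{Step 2: $d(x_n)/r_n$ is bounded.} Suppose that it tends to $+\infty$ along a subsequence, and let $\hat w_n(x)=w_n(x_n+r_nx)$. Fix $L>1$. For large $n$, (\ref{low}), (\ref{up}) and (\ref{w}) give
\[
\int_{B(0,L)}|D\hat w_n|^2\le C\frac{r_n^2}{d(x_n)^2}\to0,\qquad\int_{B(0,L)}\hat w_n^2\le C,
\]
with $C$ independent of $L$. Since $\hat w_n=1$ on half of the unit ball, Poincar\'e's inequality shows that $\hat w_n\to1$ in $L^2(B(0,L))$. So $\omega_NL^N\le C$ for all $L$, which is absurd.

\emph{Step 3: proof of (\ref{exact}).} Let $T_n=T_{\beta_n}$ and $\Omega_n=T_n^{-1}\Omega$, and let $a_n$, $h_n$ be as in Proposition \ref{Pe1}. By Step 2 we may assume that $T_n^{-1}x_n\to\bar x$, where $\bar x$ is a multiple of $\n$. Both $h_n$ and $r_n^{-1}d\circ T_n$ tend to $x_N$ locally uniformly in $H$, and $\delta_n/(a_n^2r_n^N)$ is bounded. By (\ref{w}), up to a subsequence, $w_n\circ T_n$ converges weakly in $H^1_\loc(H)$ to a function $w\in L^2(H)$ with
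\[
\int_Hx_N^2|Dw|^2\le\liminf_{n\to\infty}\frac{\delta_n}{a_n^2r_n^N}.
\]
By Caccioppoli's inequality, we may also assume that $\Phi_n=\phi_n\circ T_n$ converges weakly in $H^1_\loc(\R^N)$ to a function $\Phi$. We have $0\le\Phi\le1$, $-\Delta\Phi\le\Phi$, $\Phi=0$ outside $H$ and $\Phi(1-w)=0$ in $H$. By (\ref{nonv}), $\Phi\not\equiv0$.

Since $\Phi\le|w|$, the function $\Phi$ is in $L^2$. For every cut-off function $\chi$ we have $\int|D(\chi\Phi)|^2\le\int(\chi^2+|D\chi|^2)\Phi^2$. Hence $\Phi\in H^1_0(H)$ and $\int|D\Phi|^2\le\int\Phi^2$. So Proposition \ref{PH} applies, and $\liminf_n\delta_n/(a_n^2r_n^N)\ge c_N$.

Comparing this with (\ref{up}) and with $a_n\ge(1-o(1))m_n$, we obtain (\ref{exact}) and $a_n/m_n\to1$. The latter is the first part of (\ref{prof}). Moreover, equality holds in Proposition \ref{PH}. In particular $\Phi$ is continuous, and (\ref{nonv}) shows that $\bar x$ is a maximum point of $\Phi$. As $V$ is strictly decreasing, this forces $p=0$.

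\emph{Step 4: the profile.} The function $U_n=(a_nr_n)^{-1}u_n\circ T_n$ solves
\begin{equation}\label{Un}
\Delta U_n+U_n^+-(\alpha_{\beta_n}/\beta_n)\,U_n^-=0\quad\mbox{in }\Omega_n .
\end{equation}
By (\ref{psi}), the functions $t_nh_n-U_n^-$ have bounded Dirichlet integrals. They vanish outside $\Omega_n$, so they are relatively compact in $L^2_\loc(\R^N)$. Since $U_n^-=t_nh_n(1-w_n\circ T_n)$, Step 3 gives $U_n^-\to U^-$ in $L^2_\loc(\R^N)$.

Write $U_n^+=\mu_n\Phi_n$. If $\mu_n\to+\infty$ along a subsequence, then dividing (\ref{Un}) by $\mu_n$ gives $\Delta\Phi+\Phi=0$ in $H$. This is impossible, because $\Phi\not\equiv0$ has bounded support. So, up to a subsequence, $U_n\to\mu U^+-U^-$ in $L^2_\loc$ for some $\mu\ge0$. By (\ref{Un}) the limit is of class $C^1$ in $H$, and hence $\mu=1$. Local boundedness and H\"older estimates up to $\partial\Omega_n$ make the convergence locally uniform in $\R^N$.

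\emph{Step 5: the nodal domain.} Let $\e\in\,]0,1[$. By Proposition \ref{Pconn}, it is enough to show that $U_n\le0$ on $\partial B(0,R_2+\e)$ for large $n$. Away from $\partial H$ this follows from Step 4. By compactness, it remains to treat a neighbourhood of a point $y\in\partial H$ with $|y|=R_2+\e$.

In $Q_n=\Omega_n\cap B(y,\e/2)$, let $f_n$ solve $\Delta f_n+f_n=0$ with boundary values $U_n^+$, and let $g_n$ be harmonic with boundary values $U_n^-$. Since $\e/2<R_1$, the operator $\Delta+1$ satisfies the maximum principle in $Q_n$, with barrier $z(|x-y|)$. So $U_n^+\le f_n$, and $f_n\to0$ uniformly. By (\ref{Un}), the function $U_n-f_n+g_n$ is subharmonic. It vanishes on $\partial Q_n$, and thus $U_n\le f_n-g_n$.

Since $U<0$ in $H\cap\overline B(y,\e/2)$, the values $g_n(y+\frac\e4\n)$ stay bounded away from zero. We apply the boundary Harnack inequality in $Q_n\times\R$ to the harmonic functions $f_n(x)\cosh s$ and $g_n(x)$. It gives $f_n\le o(1)\,g_n$ in a fixed neighbourhood of $y$. There $U_n\le0$ for large $n$.
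\end{proof}

\section{Comparison results and final remarks}

By (\ref{test}) and the strict monotonicity of $\alpha_\beta$, the map $\beta\mapsto\alpha_\beta$ is its own inverse. So Theorems \ref{T1} and \ref{T2} describe both ends of the curve, and they have the following direct consequence.

\begin{cor}\label{Cball}
Let $\Omega$ be a bounded domain of $\R^N$, $N\ge2$. Then
\[
\alpha_\beta\le C_N^{2/N}\lambda_1^{1+2/N}(\beta-\lambda_1)^{-2/N}\qquad\forall\beta\in\,]\lambda_1,\lambda_2].
\]
If $\Omega$ is not essentially a ball and $B$ is a ball with the same first eigenvalue, then $\alpha_\beta(\Omega)<\alpha_\beta(B)$ both for $\beta$ large and for $\beta$ close to $\lambda_1$.
\end{cor}

We now show that the upper limit in (\ref{sharp}) cannot be replaced by a limit. Thus Theorem \ref{T2} needs some assumption on $\partial\Omega$.

\begin{prop}\label{Pex}
For every $N\ge2$ there is a bounded domain of $\R^N$ for which
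\[
0=\liminf_{\beta\to+\infty}\beta^{N/2}(\alpha_\beta-\lambda_1)<\limsup_{\beta\to+\infty}\beta^{N/2}(\alpha_\beta-\lambda_1).
\]
\end{prop}

\begin{proof}
For a domain $G$, let $e^G$ be its normalized first eigenfunction and put $Q_G(\beta)=\beta^{N/2}(\alpha_\beta(G)-\lambda_1(G))$. Call a smooth bounded domain $G$ admissible if $|De^G|>\kappa$ on $\partial G$, where $\kappa>0$ is fixed so that the unit ball is admissible.

\emph{Claim.} Let $G$ be admissible, $p\in G$ and $\e>0$. For every small $\ell>0$, one can remove from $G$ finitely many disjoint closed balls, contained in $S=\{\ell<|x-p|<2\ell\}$, so that the new domain $G'$ is admissible and $\int_{B(p,\ell)}(e^{G'})^2<\e\ell^{N+2}$.

We take three successive limits. In each of them the first eigenvalues converge and the first eigenfunctions converge in $L^2$, hence in $C^1$ near $\partial G$.

First, take $\ell$ so small that $G\setminus\overline B(p,2\ell)$ has a smaller first eigenvalue than $B(p,\ell)$, and that the gradient of its eigenfunction has norm greater than $\kappa$ on $\partial G$. Second, as $\Lambda\to+\infty$, the first eigenfunction $e^\Lambda$ of $-\Delta+\Lambda1_S$ in $H^1_0(G)$ converges to this eigenfunction, extended by zero. Fix $\Lambda$ such that
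\begin{equation}\label{two}
|De^\Lambda|>\kappa\ \mbox{ on }\partial G,\qquad\int_{B(p,\ell)}(e^\Lambda)^2<\e\ell^{N+2}.
\end{equation}
Third, let $z_i$ be the centres of those cubes of a grid of side $h$ that lie in $S$. Remove from $G$ the balls $\overline B(z_i,\tau_h)$, where $\tau_h$ is such that each has capacity $\Lambda h^N$ relative to $B(z_i,h/4)$. By the theorem of Cioranescu and Murat \cite{CM}, the resolvents of the Dirichlet Laplacians of the perforated domains converge to that of $-\Delta+\Lambda1_S$ as $h\to0$. So the first eigenpairs $(\lambda^h,e^h)$ converge, and $e^h$ satisfies (\ref{two}) for small $h$.

It remains to estimate $De^h$ on the holes. The functions $e^h$ are uniformly bounded. In $G$, the distribution $\Delta e^h+\lambda^he^h$ is a positive measure carried by the boundaries of the holes. Testing it with the relative capacitary potential $\chi_i$ of the $i$-th hole shows that each hole carries mass at most $Ch^N$. Let $|x-z_i|=h/4$ and $h<\eta$, with $\eta$ small. Then $x$ is at distance at least $h/5$ from all holes, and Green's representation formula in balls centred at $x$ gives
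\[
e^h(x)\ge\langle e^h\rangle_{x,\eta}-C\eta^2,
\]
with $C$ independent of $h$ and $\eta$. The function $e^\Lambda$ is bounded away from zero near $\overline S$. Fixing $\eta$ small and then letting $h\to0$, we get $e^h\ge c>0$ on all the spheres $\partial B(z_i,h/4)$. By the maximum principle, $e^h\ge c(1-\chi_i)$ in $B(z_i,h/4)$. So, on the boundaries of the holes,
\[
|De^h|\ge\frac{c\,\Lambda h^N}{N\omega_N\tau_h^{N-1}}\to+\infty .
\]
This proves the claim.

We apply (\ref{test}) and (\ref{gs}) in $G'$. We take for $\tilde v$ the first eigenfunction of $B(p,\ell/2)$, and $v=e^{G'}(1-\psi)$, where $\psi$ is a standard cut-off between $B(p,\ell/2)$ and $B(p,\ell)$. This gives $Q_{G'}(4R_1^2/\ell^2)\le C\e$, with $C$ depending only on $N$. On the other hand, $Q_{G'}(\beta)>c_N\kappa^2$ for large $\beta$, by Theorem \ref{T2}.

Starting from the unit ball $G_0$ and $s_0=1$, we now construct admissible domains $G_k\ni0$ inductively. We apply the claim to $G_{k-1}$, with $\overline B(p,2\ell)\subset B(0,s_{k-1})\setminus\{0\}$, to obtain $G_k$ and numbers $\beta_k,\beta_k'>k$ such that
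\begin{equation}\label{osc}
Q_{G_k}(\beta_k)<1/k,\qquad Q_{G_k}(\beta_k')>c_N\kappa^2 .
\end{equation}
A point has zero capacity. By (\ref{test}) and the continuity of $\alpha_\beta$ in $\beta$, the numbers $\lambda_1$ and $\alpha_\beta$ of $G_k\setminus\overline B(0,s)$ therefore tend to those of $G_k$ as $s\to0$. Both numbers are monotone with respect to inclusion. So we can choose $s_k<s_{k-1}/2$, with $\overline B(0,s_k)\subset G_k$, such that (\ref{osc}) remains true for every domain between $G_k\setminus\overline B(0,s_k)$ and $G_k$.

The holes are disjoint closed balls accumulating only at $0$. Hence $\Omega=\bigcap_kG_k\setminus\{0\}$ is a domain, and it satisfies (\ref{osc}) for every $k$.
\end{proof}

\begin{rem}
The limit does exist in every convex domain. Indeed, if a convex $\Omega$ is not of class $C^1$, it lies in a proper wedge whose edge meets $\partial\Omega$. Let $\theta$ bisect the wedge. If $a(\theta)>0$, the functions $h_n$ in the proof of Proposition \ref{Pdir} tend to $x_N^+$. But their supports meet $\{x_N<1\}$ only inside a vertical slab of fixed width. So $a(\theta)=0$, and the limit is zero by (\ref{dir}).
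\end{rem}

\begin{rem}
The estimates (\ref{psi}) do not use the regularity of $\Omega$. Together with Theorem \ref{T1}, they give $\|u_\beta^--e_1\|_{H^1_0}=O(\beta^{-N/4})$ in every bounded domain.

On the curves $(\alpha_{k,\beta},\beta)$ of \cite{MP2}, the difference $\alpha_{k,\beta}-\lambda_1$ has exactly the order $\beta^{-(N-2)/2}$ if $N\ge3$, and $1/\log\beta$ if $N=2$. Estimate (\ref{old}) says that the ratio $(\alpha_\beta-\lambda_1)/(\alpha_{k,\beta}-\lambda_1)$ tends to zero. Theorem \ref{T1} shows that it is $O(1/\beta)$ if $N\ge3$ and $O(\log\beta/\beta)$ if $N=2$. By Theorem \ref{T2}, these orders are exact in smooth domains.
\end{rem}

\begin{rem}
Let $B$ be as in Corollary \ref{Cball}. At $\beta=\lambda_2(B)$, the inequality $\alpha_\beta(\Omega)\le\alpha_\beta(B)$ is equivalent to $\lambda_2(\Omega)\le\lambda_2(B)$. This is the Payne--P\'olya--Weinberger inequality, proved by Ashbaugh and Benguria \cite{AB}. So the first curve of $\Omega$ lies below that of $B$ on the diagonal and near both ends. It is natural to ask whether this holds for every $\beta>\lambda_1$. We have not proved it: the ranges of $\beta$ in Corollary \ref{Cball} depend on $\Omega$, and the constant in (\ref{unif}) is not claimed to be optimal.
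\end{rem}

\end{document}
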